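\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\HF{\mathrm{HF}}
\def\SF{\mathrm{SF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Complete vector fields via leading parts]{Complete algebraic vector fields on Danielewski surfaces via leading parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Leuenberger's classification of the complete algebraic vector fields on the smooth surfaces $xy=p(z)$. By the maximum principle, every weighted leading part of a complete field is complete. This restricts the Newton polygon of the field enough to read off the normal forms. No foliation theory, completions or classification of fibrations are needed.
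\end{abstract}

\maketitle

\section{Introduction}
A vector field is complete if its integral curves exist for all complex times. The complete algebraic vector fields have been determined on $(\C^*)^n$ by Anders\'en \cite{An}, on $\C^2$ by Brunella \cite{Br}, and on the Danielewski surfaces by Leuenberger \cite{Le}. The latter are the surfaces $xy=p(z)$, where $p$ has simple zeros and degree at least $2$.

The proof in \cite{Le}, which is the only one we know of, has two stages. First, a theorem of Kaliman, Kutzschebauch and Leuenberger \cite{KKL} provides a $\C$- or $\C^*$-fibration preserved by the flow. That theorem rests on the work of Guillot and Rebelo \cite{GuR} on semicomplete vector fields. Then all such fibrations are classified, using the calculus of boundary graphs, the uniqueness of standard completions and Suzuki's list of $\C^*$-polynomials on $\C^2$.

We replace both stages by a direct argument, whose analytic tools are basic function theory and the uniqueness theorem for ordinary differential equations. Section 2 shows that completeness passes to leading parts, which are homogeneous fields on the surface $xy=z^k$. Section 3 integrates these homogeneous fields. Section 4 recovers a field from information on its leading parts, and Section 5 assembles the proof of the following result. We use the standard fields
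\[
\HF=x\partial_x-y\partial_y,\qquad \SF^x=p'(z)\partial_y+x\partial_z,\qquad \SF^y=p'(z)\partial_x+y\partial_z .
\]

\begin{maintheorem*}[\cite{Le}]
Let $p$ have simple zeros and degree $k\ge2$. Every complete algebraic vector field on $S=\{xy=p(z)\}$ is carried by an algebraic automorphism of $S$ to a field $\nu$ of one of the following types. In each case the flow of $\nu$ permutes the fibers of the indicated function $f$.

(1) $f=x$ and $\nu=c\HF+(A(x)z+B(x))\SF^x$, where $c\in\C$ and $A,B\in\C[x]$.

(2) $f=x^m(x^l(z+a)+Q(x))^n$ and
\begin{align*}
\nu={}&c\left(\frac{z+a}{x}+\frac{Q}{x^{l+1}}\right)\SF^x\\
&+A(f)\left[n\HF-\left(\frac{(m+nl)(z+a)}{x}+\frac{mQ+nxQ'}{x^{l+1}}\right)\SF^x\right].
\end{align*}
Here either $m,n\ge1$ are coprime and $l\ge0$, or $(m,n,l)=(0,1,0)$. The constants $a,c$ and the polynomials $A,Q$ satisfy $\deg Q<l$ and
\[
c=(m+nl)A(0),\qquad A(f)(mQ+nxQ')-cQ\in x^{l+1}\C[S].
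\]

(3) $k=4$, $f=ax+y+\frac16p''(z)$ with $a$ the leading coefficient of $p$, and
\[
\nu=A(f)\left(-\tfrac16p'''(z)\HF+a\SF^x-\SF^y\right)
\]
for a polynomial $A$.
\end{maintheorem*}

The values $(m,n,l)=(0,1,0)$ give the fields $A(z+a)\HF$. Their fibration $z$ is among those found in \cite[Section 4.1]{Le}. We mention them explicitly because they cannot be left out (Remark \ref{rem}).

Several ingredients have a history. The use of leading parts and degree reduction is modeled on the work of Rentschler \cite{Ren} and Makar-Limanov \cite{ML} on locally nilpotent derivations and automorphisms. Rebelo \cite{Reb} used the fact that the top-degree part of a complete field on $\C^2$ is \emph{semi}complete. We obtain its completeness by a Hartogs-type argument, in the spirit of Forstneri\v c's study of flows on Stein manifolds \cite{Fo}. The reduction of a homogeneous field to a scalar equation of Briot--Bouquet type in Section 3 is classical; compare \cite{GhR,GuR}. The final conversions into the formulas (1) and (2) are essentially those of \cite{Br,Le}, and the use of several special fibers in case (3) also follows \cite{Le}.

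\section{Leading parts and Newton polygons}
\subsection{Leading parts}
Give the coordinates of $\C^3$ rational weights $w$, of arbitrary signs. This grades the polynomials and the polynomial vector fields; a field is homogeneous of degree $d$ if it raises degrees by $d$. The \emph{leading part} $g_w$ or $\nu_w$ is the homogeneous component of highest degree. A field is \emph{complete on} a surface $V\subset\C^3$ if each integral curve starting on $V$ is entire and stays on $V$.

\begin{lemma}\label{lead}
If a polynomial vector field $\nu$ is complete on $\{F=0\}$, then $\nu_w$ is complete on $\{F_w=0\}$.
\end{lemma}
\begin{proof}
We may take the weights to be integers. Let $F_j$ and $\nu_j$ be the homogeneous components, and define on $\C^3\times\C_\varepsilon$
\[
\tilde F=\sum_j\varepsilon^{\deg F-j}F_j,\qquad \tilde\nu=\sum_j\varepsilon^{\deg\nu-j}\nu_j .
\]
For $\varepsilon=0$ these are $F_w$ and $\nu_w$. For fixed $\varepsilon\neq0$ they arise from $F$ and $\nu$ by rescaling the coordinates and multiplying by constants. Hence $\tilde\nu$ is complete on $\{\tilde F=0,\ \varepsilon\ne0\}$.

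The hypersurface $\{\tilde F=0\}$ has no component in $\{\varepsilon=0\}$. So each of its points $P$ with $\varepsilon=0$ is the center of a holomorphic disc in $\{\tilde F=0\}$ whose boundary $K$ avoids $\{\varepsilon=0\}$. The Taylor coefficients of a polynomial $g$ along the flow are $\tilde\nu^n(g)/n!$. The maximum principle and Cauchy's estimates give
\[
\left|\frac{\tilde\nu^n(g)(P)}{n!}\right|^{1/n}\le\ \max_K\left|\frac{\tilde\nu^n(g)}{n!}\right|^{1/n}\longrightarrow0 .
\]
Taking the coordinates for $g$, we see that the integral curve through $P$ is entire. For $g=\tilde F$ the maximum is zero, so the curve stays on the surface.
\end{proof}

\subsection{The Newton polygon}
Rescaling $y$ respects the list in the Main Theorem, so from now on $p$ is monic of degree $k$. In this section and in Lemma \ref{straight} we also allow $p=1$. Put
\[
T_k=\{xy=z^k\},\qquad\text{so that}\quad T_0=\C^*\times\C,\quad T_1=\C^2 .
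\]
On both $S$ and $T_k$ the functions $(x,z)$ identify $\{x\ne0\}$ with $\C^*\times\C$. In this chart an algebraic vector field is a finite sum of \emph{terms}
\[
x^iz^j(\alpha_{ij}\,x\partial_x+\beta_{ij}\,z\partial_z),\qquad i\in\Z,\quad j\ge-1,\quad \alpha_{i,-1}=0 .
\]
The $x^iz^j$ belonging to nonzero terms are the \emph{monomials of the field}, and their exponents span its Newton polygon. On $S$ we have $\HF=x\partial_x$ and $\SF^x=x\partial_z$ in this chart, so
\begin{equation}\label{frame}
\nu=\frac{\nu(x)}{x}\HF+\frac{\nu(z)}{x}\SF^x .
\end{equation}

Weights of $x,y,z$ will always satisfy $w(x)+w(y)=kw(z)$. A weight is \emph{primitive} if $w(x)$ and $w(z)$ are coprime integers, and \emph{admissible} if $w(z)>0$ or $p=1$. For a field $\nu\neq0$ on $S$ we define $\deg_w\nu$ and $\nu_w$ in the chart $(x,z)$.

\begin{lemma}\label{chart}
If $\nu$ is complete on $S$ and $w$ is admissible, then $\nu_w$ is a complete algebraic field on $T_k$. This field and $\deg_w\nu$ are the same when computed in the chart $(y,z)$. The assertion about the degree also holds if $w(z)=0$.
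\end{lemma}
\begin{proof}
Each $g\in\C[S]$ is represented by a polynomial $\hat g$ in which no monomial is divisible by $xy$. In the chart, these monomials have the pairwise distinct leading parts $x^iz^j$ and $(z^k/x)^iz^j$. Therefore $g$ and $\hat g$ have the same degree, and $g_w$ is the restriction of $\hat g_w$ to $T_k$.

Extend $\nu$ to a field $\hat\nu$ on $\C^3$ using these representatives of $\nu(x),\nu(y),\nu(z)$. We have $\deg\nu(g)\le\deg g+\deg\nu$, with equality for $g=x$ or $g=z$. So $\hat\nu$ has the same degree as $\nu$. By Lemma \ref{lead} the field $\hat\nu_w$ is complete on $T_k$, and there it agrees with $\nu_w$ on $x$ and $z$. The construction of $\hat\nu$ is symmetric in $x$ and $y$, which gives the second assertion. The third follows by continuity in $w$.
\end{proof}

\begin{lemma}\label{term}
Let $k\ge1$, and let an algebraic field on $T_k$ consist of a single term with monomial $M$. Then $M$ is regular on $T_k$, or the field is $cx^i\partial_z$ in the chart $(x,z)$, or it is $cy^i\partial_z$ in the chart $(y,z)$. In the last two cases $i\ge1$.
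\end{lemma}
\begin{proof}
The monomial $M=x^iz^j=y^{-i}z^{j+ki}$ is regular exactly when $j\ge0$ and $j+ki\ge0$. If $j<0$, then the field is $cx^i\partial_z$. It sends $y$ to $ckx^{i-1}z^{k-1}$, which forces $i\ge1$. The case $j+ki<0$ is symmetric.
\end{proof}

\section{Homogeneous complete vector fields on $xy=z^k$}
In this section $k\ge0$, and $w$ is a primitive weight that is positive on at least one of $x,y,z$. We fix a complete algebraic field $\xi\ne0$ on $T_k$ that is homogeneous of degree $d>0$. Put
\begin{equation}\label{s}
s=\frac{z^{w(x)}}{x^{w(z)}}=\frac{y^{w(z)}}{z^{w(y)}},
\end{equation}
and choose a Laurent monomial $u$ of weight $1$. Then $(u,s)$ are coordinates on the \emph{torus} $\{z\ne0\}\subset T_k$, and
\[
\xi=u^d\big(a(s)\,u\partial_u+b(s)\,\partial_s\big)
\]
with Laurent polynomials $a,b$. The monomials of $\xi$ are the $u^ds^e$ such that $s^e$ occurs in $a$ or in $b/s$. Along an integral curve that meets the torus, $u$ and $s$ are meromorphic functions of the time $t\in\C$.

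\begin{lemma}\label{exit}
Whenever such a curve is outside the torus, one of the following holds:
\begin{itemize}
\item $x\ne0$, $w(x)>0$, and $s$ has a zero of order divisible by $w(x)$;
\item $y\ne0$, $w(y)>0$, and $s$ has a pole of order divisible by $w(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g\in\{x,y,z\}$ have positive weight. It does not vanish identically on the curve, so at any given time some $\xi^n(g)$ is nonzero. As $\xi^n(g)$ is homogeneous of positive degree, some coordinate of positive weight is nonzero at that time. Outside the torus this coordinate is $x$ or $y$. Now use \eqref{s}.
\end{proof}

It follows that $b\ne0$. Otherwise $s$ would be constant along the flow, the torus would be invariant, and $u^{d+1}\partial_u$ would be complete on $\C^*$, which it is not. Call an integral curve \emph{general} if it contains a point of the torus with $b(s)\ne0$.

\begin{lemma}\label{three}
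Along a general curve, $s(t)$ omits the zeros of $b$ in $\C^*$, has no critical value in $\C^*$, and satisfies
\begin{equation}\label{ode}
\ddot s=\frac{d\,a(s)+b'(s)}{b(s)}\,\dot s^2 .
\end{equation}
Up to an affine change of $t$, the function $s(t)$ is independent of the curve and is a M\"obius transform of $t^n$ $(n\ge1)$, $e^t$ or $\cos t$.
\end{lemma}
\begin{proof}
When $s(t)\in\C^*$ the curve is in the torus, by Lemma \ref{exit}. There $\xi$ is tangent to $\{b(s)=0\}$, so the curve avoids this set and $\dot s=u^db(s)\ne0$. Differentiating gives \eqref{ode}.

Equation \eqref{ode} is invariant under affine changes of $t$, and such a change can match any two nonzero velocities. Hence, if $s_1(t_1)=s_2(t_2)\in\C^*$ for two general curves, then $s_1=s_2\circ\gamma$ for an affine map $\gamma$ with $\gamma(t_1)=t_2$. Any two nonconstant meromorphic functions on $\C$ have a common value in $\C^*$, so this proves the independence. It also shows that the group $\Gamma$ of affine maps $\gamma$ with $s\circ\gamma=s$ is transitive on each fiber of $s$ over $\C^*$.

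The orbits of $\Gamma$ have no accumulation points. If $\Gamma$ contained a lattice of translations, then $s$ and $u^d=\dot s/b(s)$ would be elliptic functions. So would the entire functions $x^d$ and $z^d$, and the curve would be constant. If $\Gamma$ contains no nontrivial translation, it is abelian, hence a finite group of rotations about a point. Otherwise its translations form an infinite cyclic group and its linear parts are $\pm1$. Thus in a suitable affine coordinate the quotient map of $\Gamma$ is $t^n$, $e^t$ or $\cos t$. The function induced by $s$ on the quotient $\C$ or $\C^*$ takes each value in $\C^*$ at most once, so it is a M\"obius transformation.
\end{proof}

We apply this to two kinds of edges of a Newton polygon.

\begin{proposition}\label{edge1}
Suppose that $\xi$ has more than one monomial, and that its monomial $M=x^iz^j$ with the highest power of $s$ is regular on $T_k$. Then $w(x)=1$. Moreover, for some $\sigma\in\C^*$, in the coordinates $x$ and $\zeta=z-\sigma x^{w(z)}$ the field $\xi$ is a single term with monomial $x^i\zeta^j$.
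\end{proposition}
\begin{proof}
The quotient $\dot s/s$ is $M$ times a polynomial in $1/s$. It would be bounded near a pole of $s(t)$, which is absurd. So $s(t)$ is entire, and its only possible critical value is $0$. By Lemma \ref{three} we may assume that $s$ is $t^n$, $e^t$, or $\sigma+e^t$ with $\sigma\ne0$.

In the first two cases $s$ takes all values in $\C^*$, so $b$ is a constant times a power of $s$. Also $\ddot s/\dot s^2$ is a constant multiple of $1/s$, so by \eqref{ode} the function $a$ is a constant multiple of $b/s$. Then $\xi$ has only one monomial, contrary to the assumption.

Hence $s=\sigma+e^t$. This function has simple zeros, so $w(x)=1$ by Lemma \ref{exit}. We may now take $u=x$. Then $(x,s)$ are coordinates on all of $\{x\ne0\}$, so $a$ and $b$ are polynomials. Since $s$ takes every value except $\sigma$, and $x^db(s)=\dot s\ne0$, we get $b=c(s-\sigma)^{e+1}$ for some $c\neq0$ and $e$. Equation \eqref{ode} reads $d\,a+b'=b/(s-\sigma)$, whence $e\geq0$ and
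\[
\xi=c\,x^d(s-\sigma)^e\Big(-\frac ed\,x\partial_x+(s-\sigma)\partial_s\Big).
\]
As $M=x^ds^e$ and $s-\sigma=\zeta/x^{w(z)}$, this is the claim.
\end{proof}

\begin{proposition}\label{edge2}
Suppose that $k\ge1$, that $w(x),w(y)\ge2$, and that $\xi(z)$ vanishes at neither $(1,0,0)$ nor $(0,1,0)$. Then $k=4$, $w=(2,2,1)$, and $\xi(\sigma^2x+y-2\sigma z^2)=0$ for some $\sigma\in\C^*$.
\end{proposition}
\begin{proof}
The integral curves through the two points are general, so $s(t)$ has zeros and poles. By Lemma \ref{exit} their orders are multiples of $w(x)$ and $w(y)$ respectively. Of the three functions in Lemma \ref{three} only $\cos t$ has two critical values, and it takes them with multiplicity two. Hence $w(x)=w(y)=2$ and $kw(z)=4$. By primitivity $w(z)=1$ and $k=4$. Furthermore $s=z^2/x$ omits exactly one value $\sigma$, which lies in $\C^*$.

The function $h=\sigma^2x+y-2\sigma z^2=z^2(s-\sigma)^2/s$ has no zero along a general curve: in the torus $s\ne\sigma$, and outside it exactly one of $x,y$ is nonzero. On the other hand, take $u=z$. Along the curve $\dot s^2$ is a rational function of $s$, hence so are $z^{2d}=\dot s^2/b(s)^2$ and $h^d$. A rational function without zeros or poles on $\P^1\setminus\{\sigma\}$ is constant. Thus $\xi(h)=0$.
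\end{proof}

\section{From the leading parts to the vector field}
In this section $\nu\ne0$ is a complete algebraic field on $S$, and $k\ge2$ except in Lemma \ref{straight}. We shall use three times that a relation $\nu(f)=h(f)$, with $f$ regular and nonconstant and $h$ a polynomial, forces $\deg h\le1$. Indeed, for $\deg h\ge2$ the equation $\dot f=h(f)$ has no nonconstant entire solution. Note also that $\{x=0\}\subset S$ consists of $k$ lines, one for each zero of $p$.

\begin{proposition}\label{type1}
If all monomials $x^iz^j$ of $\nu$ have $j\le0$, then $\nu$ is of type (1).
\end{proposition}
\begin{proof}
In the chart, $\nu(x)$ is independent of $z$ and $\nu(z)$ has degree at most $1$ in $z$. As $y$ has degree $k\ge2$ in $z$, both lie in $\C[x,z]$. In particular $\nu(x)=h(x)$ with $\deg h\le1$. Restrict the identity $p'(z)\nu(z)=x\nu(y)+y\,h(x)$ to a line of $\{x=0\}$. The left side is constant there, so $h(0)=0$ and $\nu(z)$ vanishes on the line. There are at least two lines, so $\nu(z)=x(A(x)z+B(x))$. Now apply \eqref{frame}.
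\end{proof}

\subsection{Fields with a regular vertex}
\begin{definition}
A monomial $M$ is a \emph{regular vertex} of $\nu$ if it is regular on $T_k$ and is the only monomial of $\nu_w$ for some admissible weight with $w(M)>0$.
\end{definition}

The next lemma uses Newton--Puiseux substitutions to push the polygon to one side of the line joining such a vertex to the origin.

\begin{lemma}\label{straight}
Let $M=x^{i_0}z^{j_0}$ be a regular vertex of $\nu$ with $j_0>0$. Assume that $i_0\le0$ or $p=1$. Then after an automorphism $(x,z)\mapsto(x,z+q(x))$ of $S$, the monomial $M$ is still a regular vertex, and all monomials $x^iz^j$ of $\nu$ satisfy $j_0i\le i_0j$. Here $q$ is a Laurent polynomial whose exponents $r$ satisfy $i_0+rj_0>0$.
\end{lemma}
\begin{proof}
Let $w_0$ be a weight as in the definition, and let $\lambda$ be the weight $\lambda(x^iz^j)=j_0i-i_0j$. Suppose that $\lambda$ is positive on some monomial of $\nu$. Since $\lambda(M)=0$, there is a least $\eta>0$ for which the leading part for $w_0+\eta\lambda$ has monomials besides $M$, and $\lambda$ is positive on all of these. Let $w$ be the primitive positive multiple of $w_0+\eta\lambda$. It is admissible because $\lambda(z)=-i_0$. By \eqref{s} we have $\lambda(s)=-w(M)<0$, so $M$ carries the highest power of $s$ in $\nu_w$.

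By Lemma \ref{chart}, Proposition \ref{edge1} applies to $\nu_w$. It gives $w(x)=1$ and a substitution $\zeta=z-\sigma x^r$, where $r=w(z)$ and $i_0+rj_0=w(M)>0$. This is an automorphism of $S$, since $r\ge1$ or $p=1$. It is homogeneous in the chart, so afterwards $M$ is the only monomial of $\nu_w$.

Now repeat with $w$ in place of $w_0$. If another step is needed, its weight again has the value $1$ on $x$, so it is $(w+\eta'\lambda)/(1+\eta'j_0)$ for some $\eta'>0$. Thus the positive integer $w(M)$ decreases, and the process stops.
\end{proof}

\begin{proposition}\label{type2}
If $\nu$ has a regular vertex $M$, then up to an automorphism it is of type (1) or (2).
\end{proposition}
\begin{proof}
We apply Lemma \ref{straight} once on each side of $M$. Exchanging $x$ and $y$ if necessary, we have $M=y^\alpha z^\beta=x^{-\alpha}z^{\beta+k\alpha}$ on $T_k$, with $\alpha,\beta\ge0$ not both zero. The lemma achieves $\deg_\lambda\nu\le0$ for the weight with $\lambda(y)=-\beta$ and $\lambda(z)=\alpha$. Now exchange $x$ and $y$. By Lemma \ref{chart}, $x^\alpha z^\beta$ is a regular vertex, and all monomials $x^iz^j$ of $\nu$ satisfy
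\begin{equation}\label{half}
\alpha j\le\beta i .
\end{equation}
If $\beta=0$, then Proposition \ref{type1} applies. So let $\beta>0$.

The monomials of $\nu(x)/x$ have $j\ge0$, hence $i\ge0$. So $\{x=0\}$ is invariant, and $\nu$ is complete on its complement $T_0$. Apply Lemma \ref{straight} there, with $p=1$. It gives a coordinate $\zeta=z+q(x)$ in which the inequality opposite to \eqref{half} holds. The exponents of $q$ exceed $-\alpha/\beta$, so this substitution preserves degrees for the weight $\alpha j-\beta i$, and \eqref{half} persists too. Thus all monomials of $\nu$ in the coordinates $(x,\zeta)$ are powers of
\[
f=x^N\zeta^n,\qquad\text{where } N/n=\alpha/\beta \text{ in lowest terms}.
\]
Therefore $\nu(x)/x$ and $\nu(f)$ are Laurent polynomials in $f$. Both are regular along $\{\zeta=0\}$, so
\[
\nu(x)=nA(f)\,x,\qquad \nu(f)=h(f)
\]
with polynomials $A$ and $h$, and $\deg h\le1$.

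It remains to rewrite this in the stated form. An automorphism of $S$ removes the positive powers of $x$ from $q$. Since $\{x=0\}$ is invariant, $\nu(z)$ vanishes on its $k$ lines. If $N=0$, then $q=0$ and $f=z$. In this case $h$ has $k\ge2$ zeros, so $h=0$ and $\nu=A(z)\HF$.

If $N>0$, let $l$ be the largest integer less than $N/n$, and put $m=N-nl\ge1$. Then $\zeta=z+a+Q(x)/x^l$ with $\deg Q<l$, and $f$ is as in (2). It vanishes on the invariant curve $\{x=0\}$, so $h(f)=ncf$ for some $c\in\C$. Hence $\nu(\zeta)=(c-NA(f))\zeta$, that is,
\[
\nu(z)=(c-NA(f))(z+a)-\frac{E}{x^l},\qquad E=A(f)(mQ+nxQ')-cQ .
\]
By \eqref{frame} this is the formula in (2). Finally, modulo $x^{l+1}\C[x,z]$ we have $f\equiv x^mQ^n$, so $E$ is congruent to a polynomial $E_0(x)$. Then $(c-NA(0))(z+a)-E_0(x)/x^l$ vanishes on the $k\ge2$ lines of $\{x=0\}$, because $\nu(z)$ does. This gives $c=NA(0)$ and $x^{l+1}\mid E_0$, which are the two side conditions.
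\end{proof}

\subsection{The quartic case}
\begin{proposition}\label{type3}
Let $k=4$ and $w=(2,2,1)$. If $d=\deg_w\nu>0$ and $\nu_w(x+y+2z^2)=0$, then $\nu$ is of type (3).
\end{proposition}
\begin{proof}
A translation of $z$ affects neither the hypothesis nor the conclusion, so let $p=z^4+c_2z^2+c_1z+c_0$. Together with $z$, the functions $f=x+y+2z^2$ and $v=(x-y)/2$ are homogeneous coordinates on $\C^3$, and $S$ is given by
\[
v^2=G(f,z):=\tfrac14f^2-c_0-c_1z-(f+c_2)z^2 .
\]
Our $f$ differs from the one in (3) by a constant. The field in parentheses in (3) annihilates $f$ and sends $z$ to $2v$. So we must show that $\nu(f)=0$ and $\nu(z)=2A(f)v$.

Extend $\nu$ to a field $\hat\nu$ on $\C^3$ whose components have degree at most $1$ in $v$. Replacing $v^2$ by $G$ does not raise $w$-degrees. Hence $\deg_w\hat\nu=d$ and $\hat\nu_w(f)=0$.

Now give $(f,v,z)$ the weights $(2\varepsilon,1+\varepsilon,1)$; for $\varepsilon=1$ this is $w$. For rational $0<\varepsilon<1$, Lemma \ref{lead} shows that the leading part of $\hat\nu$ is complete on the Whitney umbrella $\{v^2+fz^2=0\}$. Let $\xi$ be its lift to the normalization $\C^2_{z,\tau}$, where $f=-\tau^2$ and $v=\tau z$. The lift is polynomial because $\xi(z)$, $\tau\xi(\tau)$ and $z\xi(\tau)$ are. It is complete because the normalization map is finite.

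Under the substitution $f=-\tau^2$, $v=\tau z$, each monomial of $\hat\nu(g)/g$, for $g\in\{f,v,z\}$, becomes some $\pm z^i\tau^j$, and no cancellation occurs. Call these pairs $(i,j)$ the exponents of $\hat\nu$. The monomials of $\xi$ correspond to the exponents that maximize $i+\varepsilon j$. We claim that all exponents have $i\le0$.

For $\varepsilon$ close to $1$ there is one maximizing exponent. It has $i+j=d$, and $\xi(f)=0$, so $\xi=c\,\tau^jz^{i+1}\partial_z$. This field is complete, and it is tangent to $\{z=0\}$, the preimage of the singular line of the umbrella. Therefore $(i,j)=(0,d)$.

Suppose that some exponent has $i>0$. Decreasing $\varepsilon$, we reach a first value $\varepsilon>0$ at which $\xi$ has monomials besides $\tau^d$, and these have $j<d$. Regard $\C^2_{z,\tau}$ as $T_1$, with $(z,\tau,v)$ in the roles of $(x,y,z)$, and let $w'$ be the corresponding primitive weight. Then $\xi$ has positive degree, $s=\tau^{w'(z)}/z^{w'(\tau)}$, and the regular monomial $\tau^d$ carries the highest power of $s$. Proposition \ref{edge1} gives $w'(z)=1$. This contradicts $0<w'(\tau)<w'(z)$ and proves the claim.

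By the claim, $\nu(f)=h(f)$ and $\nu(z)=2A(f)v+B(f,z)$ with $\deg_zB\le1$. As always $\deg h\le1$. On $S$ we have
\begin{equation}\label{tangent}
2v\,\nu(v)=G_f\,h(f)+G_z\,\nu(z).
\end{equation}
The discriminant of $G$ with respect to $z$ is $c_1^2+(f+c_2)(f^2-4c_0)$, a resolvent cubic of $p$. Its roots are the three distinct numbers of the form $-(z_1z_2+z_3z_4)$, where $z_1,\dots,z_4$ are the zeros of $p$ in some order. At least two of them differ from $-c_2$, and over each of these $S$ has a point with $v=G_z=0$. There $G_f\ne0$ because $S$ is smooth. By \eqref{tangent}, $h$ has two zeros, so $h=0$. The part of \eqref{tangent} that is even in $v$ now shows that $G$ divides $G_zB$. In $\C(f)[z]$ the quadratic $G$ is coprime to $G_z$, so $B=0$.
\end{proof}

\section{Proof of the Main Theorem}
Let $\nu\ne0$ be complete. Its \emph{width} is $\max i-\min i$, taken over its monomials $x^iz^j$. The exponents $i$ are the weights occurring in $\nu$ for the $\C^*$-action generated by $\HF$, so the width does not change when $x$ and $y$ are exchanged. Applying an automorphism, we assume that the width is as small as possible. By Proposition \ref{type2} we may also assume that $\nu$ has no regular vertex.

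For $0\le\rho\le k$ let $\delta(\rho)$ be the degree of $\nu$ for the weight $(\rho,k-\rho,1)$. This function is convex and piecewise linear. If $\delta(0)\le0$, then $\nu$ is of type (1) by Proposition \ref{type1}. If $\delta(k)\le0$, the same holds after exchanging $x$ and $y$. So let $\delta(0)$ and $\delta(k)$ be positive.

Inside each interval of linearity the leading part is a single term. By Lemmas \ref{chart} and \ref{term}, and because there is no regular vertex, its monomial is $1$, $x^i/z$ or $y^i/z$ with $i\ge1$. Accordingly $\delta(\rho)$ equals $0$, $i\rho-1$ or $i(k-\rho)-1$ there. The first interval must be of the third kind and the last interval of the second kind. Hence
\[
\delta(\rho)\ge\max(\rho,k-\rho)-1\ge0
\]
for all $\rho$. The middle expression vanishes at no more than one point, so the monomial $1$ does not occur. Thus at some break point the leading part $\xi$ has both a monomial $y^{i'}/z$ and a monomial $x^i/z$. Let $w$ be the primitive weight at this point. Its entries are positive, and $\xi$ has degree $d=iw(x)-w(z)\ge0$.

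Suppose that $w(x)=1$, and put $r=w(z)\ge1$ and $s=z/x^r$. Then $\xi(s)=x^db(s)$ with a polynomial $b$. By Lemma \ref{term} and \eqref{s}, the term with monomial $y^{i'}/z$ contributes a nonzero multiple of $y^{i'}s/z=x^ds^{ki'}$. So $b$ is not constant and has a root $\sigma$. Apply the automorphism $\zeta=z-\sigma x^r$ of $S$. From each term of $\nu$ it creates only additional terms with higher powers of $x$, so the least exponent of $x$ does not drop. The greatest exponent was $d+r$, attained by $x^i/z$. All new monomials have weight at most $d$ and exponent at least $-1$ in $\zeta$. So their exponents in $x$ are less than $d+r$, unless $x^{d+r}\partial_\zeta$ occurs in $\xi$. It does not, because $\xi$ is tangent to $\{\zeta=0\}=\{s=\sigma\}$. The width has therefore decreased, a contradiction.

Hence $w(x)\ge2$, and by symmetry $w(y)\ge2$. Since $w(x)$ and $w(z)$ are coprime, $d=iw(x)-w(z)$ is not zero. The monomials $x^i/z$ and $y^{i'}/z$ make $\xi(z)$ nonzero at $(1,0,0)$ and $(0,1,0)$. By Proposition \ref{edge2} we have $k=4$, $w=(2,2,1)$ and $\xi(\sigma^2x+y-2\sigma z^2)=0$ for some $\sigma\neq0$. After the automorphism $(x,y,z)\mapsto(-\sigma x,-y/\sigma,z)$, Proposition \ref{type3} shows that $\nu$ is of type (3). \qed

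\begin{remark}\label{rem}
The values $(m,n,l)=(0,1,0)$ are needed in (2). The complete field $p(z)\HF$ vanishes on $k\ge2$ disjoint pairs of crossing lines. A nonzero field of type (1) vanishes only on finitely many fibers of $x$ and at most one further irreducible curve. A nonzero field of type (2) with $m\ge1$ vanishes only on finitely many smooth fibers of $f$, on $\{x=0\}$ and on the closure of $\{\zeta=0\}$. In both cases the zeros lie in the union of a smooth curve and one irreducible curve. Such a union cannot contain two disjoint pairs of crossing lines. So for $k\neq4$ no other entry of the list is equivalent to $p(z)\HF$.
\end{remark}

\end{document}
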